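# How Many Trees for Bayesian Regression Inference?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study credible intervals for linear functionals of a regression function under the Bayesian additive regression trees (BART) prior, with $m$ trees and $n$ observations. For smooth functionals with interactions of order at most $q$, we prove a Bernstein–von Mises theorem for the uncorrected posterior when, up to logarithmic factors, $n^{\theta_q}\le m\le n$, where
$$\theta_q=\frac{2^q-1}{2^{q+1}-1}=\frac13,\ \frac37,\ \frac7{15},\ \dots$$
The result holds in any fixed dimension and requires neither self-similarity nor a regular design. We then show that these exponents cannot be lowered: below them, the posterior of an interaction contrast can collapse to a point mass at a wrong value. In the counterexamples, the ratio of the true noise variance to the variance used in the likelihood may tend to one at a polynomial rate, and for $q=1$ it may equal one. As an application, fewer than $\sqrt n$ trees give valid and efficient credible intervals for average treatment effects.

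## 1. Introduction

Sums of regression trees are among the most widely used nonparametric priors. The BART prior of Chipman, George and McCulloch [6] is a standard tool for prediction and, following Hill [9], for causal inference. The quantity finally reported is often a weighted average of the regression function, together with a credible interval. Such intervals can undercover, because the prior may remove features of the regression function that matter for the average. Hahn, Murray and Carvalho [8] call this regularization-induced confounding. It is therefore important to know when BART intervals are confidence intervals, and how the answer depends on the number of trees. The appropriate guarantee is a Bernstein–von Mises (BvM) theorem.

Most of the frequentist theory for BART concerns contraction rates [10, 12, 16]. Ročková [15] obtained BvM theorems for the functionals considered here. For priors that learn the partition, she imposes self-similarity of the truth, which forces the posterior to use fine partitions. Castillo and Ročková [2] treat single trees. Yiu et al. [18] and Breunig, Liu and Yu [1] obtain valid inference by correcting the posterior draws. Linero [11] shows that fractional posteriors discard a BART component of fixed size when it is added to a correct linear model. For growing ensembles, McCartan and Huang [13] prove that a prior on symmetric trees converges to a Gaussian process. They also show that about $n^{1/3}$ trees drawn from the prior suffice for optimal prediction by ridge regression. These works leave open how many trees the BART posterior itself needs for valid inference.

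Our first aim is a BvM theorem for the uncorrected posterior that is uniform over a large class of regression functions. The class includes flat functions, which give the trees no reason to split. Our second aim is to find the smallest polynomial number of trees for which such a theorem holds. The exponent turns out to depend on the interaction order of the functional, but not on the dimension. Our third aim is to derive consequences for unknown variances and for treatment effects.

Section 2 presents the model and Section 3 the prior, with a summary of the results. The full statements are in Section 4, and their limitations are discussed in Section 5. The BvM theorem is proved in Section 6 and the lower bound in Section 7. Section 8 contains three elementary lemmas.

## 2. The regression model with fixed design

We observe
$$Y_i=f_0(x_i)+\sigma_0\xi_i,\qquad i=1,\dots,n,$$
where the $\xi_i$ are independent standard normal variables, $x_i\in[0,1]^d$, and $d$ is fixed. The design, $f_0$ and $\sigma_0$ may depend on $n$. Fix a constant $H\ge3$. Our only condition on the design is:

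**(D)** In each coordinate, any two distinct design values differ by at least $n^{-H}$.

Ties are allowed. An i.i.d. design with bounded marginal densities satisfies (D) with probability tending to one.

*Notation.* Functions are identified with their vectors of values on the design. We write $\langle f,g\rangle=\sum_i f(x_i)g(x_i)$ and $\|f\|^2=\langle f,f\rangle$, without normalisation. We set $\ell=\log n$ and take $n$ large. The constants $c,C>0$ do not depend on $n$ and may change from line to line. A *box* is a product of intervals.

*Regression functions.* Let $V(g)$ be the infimum of $\sum_j|c_j|$ over all representations $g=\sum_jc_j1_{B_j}$ on the design, where the $B_j$ are boxes. With $m$ the number of trees, set
$$\mathcal F_n=\{g+g':\ V(g)\le H,\ \|g'\|^2\le m\}.$$
The distribution function of a finite signed measure has $V$ bounded by the total variation of that measure. So, for $H$ large enough, $\mathcal F_n$ contains any given $C^d$ function and any given finite sum of trees.

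*Functionals.* For $U\subset\{1,\dots,d\}$ and $s\in[0,1]^d$, let $O_{U,s}=\{x:x_j>s_j\text{ for all }j\in U\}$. For $1\le q\le d$, let $\mathcal A_q$ be the space of functions
$$a=\sum_{|U|\le q}\int_{[0,1]^d}a_U(s_U)\,1_{O_{U,s}}\,ds,\qquad \|a\|_{\mathcal A}^2=\sum_{|U|\le q}\int a_U^2<\infty. \tag{1}$$
These are the functions with square-integrable mixed derivatives and interactions of order at most $q$. Thus $\mathcal A_1$ consists of additive functions, and $\mathcal A_d$ contains $C^d([0,1]^d)$. We set
$$\psi_a(f)=\frac{\langle a,f\rangle}{n},\qquad \hat\psi_a=\frac{\langle a,Y\rangle}{n},\qquad v_a=\frac{\|a\|^2}{n}.$$
The estimator $\hat\psi_a$ is efficient, and $\sqrt n(\hat\psi_a-\psi_a(f_0))\sim N(0,\sigma_0^2v_a)$.

## 3. Prior distribution and a first look at the results

### 3.1. The sum-of-trees prior

Fix $\alpha\in(0,1)$ and $\beta,\tau>0$. A tree is grown from the root $[0,1]^d$. A node at depth $k$ is split with probability $p_k=\alpha(1+k)^{-\beta}$. The splitting coordinate $j$ is uniform, and the cut $s$ is uniform on the $j$-th side of the node. The two children are the intersections of the node with $\{x_j\le s\}$ and $\{x_j>s\}$.

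Denote the law of the tree by $\pi$ and the number of leaves of a tree $S$ by $L(S)$. A tree with one leaf is *trivial*. The prior $\Pi$ draws a forest $T=(T_1,\dots,T_m)\sim\pi^{\otimes m}$ and sets
$$f=\lambda^{-1/2}\sum_{t=1}^m\sum_{B\in T_t}\mu_B1_B,\qquad \lambda=m/\tau^2.$$
Here $B\in T_t$ ranges over the leaves, and the $\mu_B$ are independent $N(0,1)$ variables. This is the prior of [6], with continuous cut points as in [12].

### 3.2. Frequentist study of the posterior

Except in Corollary 1, the posterior $\Pi[\cdot\mid Y]$ uses the likelihood $\exp(-\|Y-f\|^2/2)$. It is the ordinary posterior when $\sigma_0=1$, and the fractional posterior with power $\sigma_0^2$ when $\sigma_0<1$. We write $E_0$ for expectation under the true model, and set
$$\Delta_n(a)=\big\|\mathcal L\big(\sqrt n(\psi_a(f)-\hat\psi_a)\mid Y\big)-N(0,v_a)\big\|_{TV}.$$

### 3.3. A first look at the results

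We say that the *BvM property of order $q$* holds if $E_0\Delta_n(a)\to0$ for all designs satisfying (D), all $f_0\in\mathcal F_n$, all noise levels $\sigma_0\le1$ tending to one, and all $a\in\mathcal A_q$ with $\liminf v_a>0$.

**Theorem 1.** *Let $m=\lfloor n^\gamma\rfloor$ with $0<\gamma<1$, and let $\theta_q=(2^q-1)/(2^{q+1}-1)$. The BvM property of order $q$ holds if $\gamma>\theta_q$ and fails if $\gamma<\theta_q$.*

This follows at once from Theorems 2 and 3 below.

## 4. Main results

### 4.1. Bernstein–von Mises theorem for linear functionals

**Theorem 2.** *Assume (D) and*
$$n^{\theta_q}\ell^{2d+2}\le m\le n\,\ell^{-2^{q+2}}. \tag{2}$$
*Then, uniformly over $f_0\in\mathcal F_n$ and $\sigma_0\in(0,1]$, for every fixed $C'>0$,*
$$E_0\sup\{\Delta_n(a):\ a\in\mathcal A_q,\ \|a\|_{\mathcal A}\le C',\ v_a\ge1/C'\}\to0.$$

In particular, if $\sigma_0\to1$, equal-tailed credible intervals for $\psi_a(f_0)$ have asymptotically exact coverage and efficient length.

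The following heuristic explains the exponents, although the proofs do not rely on it. Suppose the posterior contains $k_j$ splits of interaction order $j$, with $k_0=m$. A new split of order $j$ lies at squared distance about $n/k_j$ from the span of the existing ones. It therefore multiplies the marginal likelihood by about $(mk_j/n)^{1/2}$. It has about $k_{j-1}$ possible parents, so in equilibrium $k_j\approx k_{j-1}(mk_j/n)^{1/2}$. This gives $k_j\approx(n/m)(m^2/n)^{2^j}$, which is large exactly when $m\gg n^{\theta_j}$.

### 4.2. Failure below the threshold

Let $N=\lfloor n/(d2^{d-1})\rfloor$ and
$$\mathcal E_k=\Big\{x:\ x_k\in\Big\{\tfrac1{N+1},\dots,\tfrac N{N+1}\Big\},\ x_j\in\{0,1\}\text{ for }j\ne k\Big\}.$$
The *edge design* consists of $\mathcal E_1\cup\dots\cup\mathcal E_d$, with any remaining points placed at the centre of the cube. It satisfies (D), and for $d=1$ it is the regular grid. Consider the contrast
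$$a(x)=\prod_{j\le q}(2x_j-1).$$
It belongs to $\mathcal A_q$ and satisfies $\liminf v_a>0$.

**Theorem 3.** *Take this design and this contrast, and suppose that one of the following holds.*

*(a) $m=n^{\gamma+o(1)}$ with $0<\gamma<\theta_q$, and $c\le\sigma_0^2\le1-n^{-\nu}$ for some $0<\nu<\min\{\gamma,(\theta_q-\gamma)/2\}$.*

*(b) $m^3\ell^2=o(n)$ and $\sigma_0=1$.*

*Then there is a sequence $f_0\in\mathcal F_n$ such that*
$$\sqrt n\,\psi_a(f_0)\to\infty\qquad\text{and}\qquad E_0\,\Pi[\psi_a(f)=0\mid Y]\to1.$$
*In particular, equal-tailed credible intervals of any fixed level have coverage tending to zero.*

### 4.3. Applications: unknown variance and treatment effects

**Corollary 1.** *Let $\sigma_0>0$ be fixed. Give the noise level $\sigma$ a prior with a continuous positive density on $(0,\infty)$, independently of $f$. Under (D) and (2), the conclusion of Theorem 2 holds uniformly over $f_0\in\mathcal F_n$, with $N(0,\sigma_0^2v_a)$ in place of $N(0,v_a)$.*

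Next, let $Z_i\sim\mathrm{Bernoulli}(e(x_i))$ be independent treatment indicators, independent of the $\xi_i$, and let $Y_i=f_0^{(Z_i)}(x_i)+\xi_i$. Put independent copies of $\Pi$ on $f^{(0)}$ and $f^{(1)}$. The average treatment effect over the design is
$$\chi=\frac1n\sum_i(f^{(1)}-f^{(0)})(x_i),$$
and we denote its true value by $\chi_0$. With $e_i=e(x_i)$, set
$$\hat\chi=\chi_0+\frac1n\sum_i\Big(\frac{Z_i}{e_i}-\frac{1-Z_i}{1-e_i}\Big)\xi_i,\qquad v=\frac1n\sum_i\frac1{e_i(1-e_i)}.$$

**Corollary 2.** *Assume (D), that $V(f_0^{(0)}),V(f_0^{(1)})\le H$, and that $1/e$ and $1/(1-e)$ are fixed elements of $\mathcal A_q$. Let $m=n^{\gamma+o(1)}$ with $\theta_q<\gamma<1/2$. Then the posterior law of $\sqrt{n/v}\,(\chi-\hat\chi)$ converges weakly to $N(0,1)$, in probability.*

Since $\sqrt{n/v}\,(\hat\chi-\chi_0)$ is also asymptotically standard normal, the credible intervals have asymptotically exact coverage. The procedure uses no estimate of the propensity score.

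## 5. Discussion

A user of BART can obtain valid inference for smooth averages by enlarging the ensemble, with no correction of the posterior. The number of trees required is below $\sqrt n$ for every interaction order.

The lower bound is a worst-case statement and has two limitations. First, for $q\ge2$ and $1/3\le\gamma<\theta_q$, it uses a noise variance slightly below the one in the likelihood, such as $1-n^{-\nu}$. We have not proved failure in this range when the two variances are exactly equal. Second, it uses a specific design, and we do not determine the threshold for other given designs.

All results concern the exact posterior, in fixed dimension and with continuous cut points. The restriction $\gamma<1/2$ in Corollary 2 comes from bounding an empirical process, and we do not claim that it is necessary.

## 6. Proofs

Changing variables in the prior is the usual route to a BvM theorem [3]. Iterating a change of variables, with each bound controlling the next round, is used for supremum-norm rates in [4]. Here the change of variables is the grow move of [5], and the iteration runs over interaction orders. The resulting inequality (9) is an analogue of the Georgii–Nguyen–Zessin formula [14].

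### 6.1. Conditioning on the forest

Let $\Phi$ be the matrix with one column $\lambda^{-1/2}1_B$ for each leaf of each tree of $T$. Put $K_T=\Phi\Phi^\top$, $R=(I+K_T)^{-1}$, and
$$\rho_T(g)=\langle g,Rg\rangle=\min_\mu\{\|g-\Phi\mu\|^2+|\mu|^2\}. \tag{3}$$
The minimiser is $\Phi^\top Rg$. It follows from (3) that $\rho_T(g)\le\|g\|^2$, that $\rho_T(1_B)\le\lambda$ for every leaf $B$, and that $\rho_T\le\rho_{T_{-t}}$, where $T_{-t}$ omits tree $t$.

Given $Y=y$, the density of the forest with respect to $\pi^{\otimes m}$ is proportional to
$$\Lambda(T)=\det(I+K_T)^{-1/2}e^{-\rho_T(y)/2}.$$
Write $r=Ry$. Given $(T,y)$, the vector $\mu$ is Gaussian with mean $\hat\mu=\Phi^\top r$, and $f\sim N(y-r,I-R)$. Hence
$$\sqrt n(\psi_a(f)-\hat\psi_a)\mid T,y\ \sim\ N\Big(-\frac{\langle a,r\rangle}{\sqrt n},\ v_a-\frac{\rho_T(a)}n\Big). \tag{4}$$

### 6.2. Size, redundancy and growth of trees

The first lemma uses the prior mass argument of [7].

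**Lemma 1.** *Under the assumptions of Theorem 2, $\Pi[\|f-f_0\|^2\le Cm]\ge e^{-Cm}$. With probability tending to one,*
$$\int e^{\sigma_0\langle\xi,f-f_0\rangle-\|f-f_0\|^2/2}\,d\Pi\ge e^{-Cm}. \tag{5}$$
*Moreover, for a large constant $C_0$, the event $\mathcal S=\{\sum_t\sum_{B\in T_t}(1+\mu_B^2)\le C_0m\}$ satisfies $E_0\Pi[\mathcal S^c\mid Y]\to0$.*

*Proof.* Write $f_0=g+g'$ as in the definition of $\mathcal F_n$. By Lemma 8, $g=\sum_Dc_D1_D$, where the sum is over dyadic cells and $\sum|c_D|\le C\ell^d$. Round each $c_D$ towards zero to a multiple of $b=\ell^{-d}\sqrt{m/n}$. This changes $g$ by at most $C\sqrt{m/n}$ at each design point. The rounded function has the form $b\sum_{i\le k}\pm1_{D_i}$, with $kb\le C\ell^d$. Since $\theta_q\ge1/3$, condition (2) gives $k\le m/\ell$ and $kb^2\le C$.

By (D), with prior probability at least $n^{-C}$, tree $i$ has at most $2d+1$ leaves, one of which agrees with $D_i$ on the design. Given this, with probability at least $n^{-C}e^{-\lambda b^2}$, that leaf has value within $n^{-2}$ of $\pm b$ and the other leaves have values within $n^{-2}$ of zero. The other $m-k$ trees are trivial, with a sum bounded in absolute value by $n^{-1/2}$, with probability at least $c(1-\alpha)^mn^{-1/2}$. Multiplying these bounds proves the first claim.

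Restrict the integral in (5) to this ball and apply Jensen's inequality. The integral is at least $\exp(-Cm+\sigma_0\langle\xi,\bar g\rangle)$ for a deterministic $\bar g$ with $\|\bar g\|^2\le Cm$. Chebyshev's inequality gives (5).

Finally, the integrand in (5) has expectation at most one. By Lemma 7, $L(T_1)+\sum_{B\in T_1}\mu_B^2$ has a finite exponential moment of order $1/4$. Thus $\Pi[\mathcal S^c]\le e^{(C-C_0/4)m}$, and the last claim follows from (5). ∎

**Lemma 2.** *For any forest and any $u\ge7$, at most $C\ell^{2d}n/(\lambda u)$ trees $T_t$ have a leaf $B$ with $1+\rho_{T_{-t}}(1_B)/\lambda>u$.*

*Proof.* Suppose there are $k\ge1$ such trees. Let $\Psi$ be the $n\times k$ matrix whose columns are the indicators of one such leaf from each tree.

Let $P$ be the orthogonal projection on the span of the dyadic cells containing more than $C_1\ell^dn/k$ design points. By Lemma 8, $P$ has rank at most $k/2$ if $C_1$ is large. By the same lemma, each column of $(I-P)\Psi$ has squared norm at most $\delta=C\ell^{2d}n/k$.

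Let $Q$ be the orthogonal projection of $\mathbb R^k$ on the kernel of $P\Psi$. Then $\operatorname{tr}Q\ge k/2$, so at least $k/4$ indices satisfy $Q_{tt}\ge1/4$. Also, $\Psi Q=(I-P)\Psi Q$ has squared Frobenius norm at most $k\delta$. One of these indices therefore has $\|\Psi Qe_t\|^2\le4\delta$.

The vector $w=Qe_t/Q_{tt}$ satisfies $w_t=1$, $|w|^2=1/Q_{tt}\le4$ and $\|\Psi w\|^2\le64\delta$. By (3), the corresponding leaf has $\rho_{T_{-t}}(1_B)\le64\delta+3\lambda$. Hence $u<4+64\delta/\lambda$, which is the claimed bound on $k$. ∎

Fix $U=\{j_1<\dots<j_k\}$, a point $s$ and a leaf $B$ of $T_t$. Put $B_0=B$ and $B_i=B\cap O_{\{j_1,\dots,j_i\},s}$. Call $B$ *proper* for $(U,s)$ if $s_j$ is interior to the $j$-th side of $B$ for every $j\in U$. In that case, let $T^+$ be the forest obtained by cutting $B_{i-1}$ at $s_{j_i}$ in coordinate $j_i$, for $i=1,\dots,k$. For any box $B'$, define in the original forest
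$$\kappa(B')=1+\frac{\rho_T(1_{B'})}\lambda,\qquad z(B')=\frac{\langle r,1_{B'}\rangle^2}{\lambda\kappa(B')}.$$

**Lemma 3.** *For a proper leaf $B$,*
$$\frac{\Lambda(T^+)}{\Lambda(T)}\ge c\,e^{-(k+1)\hat\mu_B^2}\,e^{cz(B_k)}\prod_{i=1}^k\kappa(B_i)^{-1/2}.$$

*Proof.* The new leaves are $B_k$ and the sets $B_{i-1}\setminus B_i$, so
$$K_{T^+}\preceq K_T+\frac4\lambda\sum_{i=0}^k1_{B_i}1_{B_i}^\top.$$
The matrix determinant lemma, Hadamard's inequality and $\kappa(B_0)\le2$ give
$$\det(I+K_{T^+})\le C\det(I+K_T)\prod_{i=1}^k\kappa(B_i). \tag{6}$$

Let $\phi=1_{B_k}$, let $b\in\mathbb R$, and put $\mu=\Phi^\top R(y-b\phi)$. In the forest $T^+$, the function $\Phi\mu+b\phi$ has a coefficient vector of squared norm at most $|\mu|^2+(k+1)\mu_B^2+2\lambda b^2$. Since $\langle1_B,R\phi\rangle^2\le\lambda\rho_T(\phi)$, we have $\mu_B^2\le2\hat\mu_B^2+2b^2\rho_T(\phi)$. Thus (3) gives
$$\rho_{T^+}(y)\le\rho_T(y)+2(k+1)\hat\mu_B^2-2b\langle r,\phi\rangle+(2k+3)b^2\lambda\kappa(B_k).$$
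Minimise over $b$ and combine with (6). ∎

### 6.3. A key proposition

Call the tree $T_t$ *small* if $\sum_{B\in T_t}(1+\hat\mu_B^2)\le2C_0$. Let $\mathcal G$ be the event that at least half of the trees are small, and set
$$\mathcal R=\sum_{|U|\le q}\int\big\{\rho_T(1_{O_{U,s}})+\langle r,1_{O_{U,s}}\rangle^2\big\}\,ds.$$

**Proposition 1.** *Under (2), for every design and every $y\in\mathbb R^n$,*
$$E[1_{\mathcal G}\mathcal R\mid Y=y]\le Cn/\ell.$$
*The constant is uniform for $\tau$ in compact subsets of $(0,\infty)$.*

*Proof.* Draw $T$ from the posterior. Independently, draw $t$ uniformly from $\{1,\dots,m\}$ and $s$ uniformly from $[0,1]^d$. Let $\mathbb P$ and $\mathbb E$ denote this law and its expectation, restricted without normalisation to the event that $T_t$ is small. Set
$$\kappa_U=\max_{B\in T_t}\kappa(B\cap O_{U,s}),\qquad z_U=\max_{B\in T_t}z(B\cap O_{U,s}).$$
We have $\kappa_\emptyset\le2$, $z_\emptyset\le2C_0$ and $\lambda\kappa_U\le Cn$. For almost every $s$, if $B$ is not proper, then $B\cap O_{U,s}$ is empty or equals $B\cap O_{U',s}$ for some $U'\subsetneq U$.

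We shall prove that, for $|U|\le q$,
$$\mathbb E[\lambda\kappa_U]\le Cn/\ell^2, \tag{7}$$
$$\mathbb E[e^{cz_U}]\le Cn^{q/2}. \tag{8}$$

*Change of variables.* Fix $t$, a nonempty $U$, the shape and splitting coordinates of $T_t$, and a leaf $B$. On the set where $B$ is proper, the map $(T,s_U)\mapsto T^+$ is injective. The leaves of a small tree have bounded depth, and each new cut has prior density at least one. So the image of $\pi^{\otimes m}(dT)\,ds_U$ under this map is at most $C\pi^{\otimes m}(dT^+)$.

For a small tree there are boundedly many choices of shape, coordinates and leaf. Summing over them and using Lemma 3, we obtain, for every $G\ge0$,
$$\mathbb E\sum_{B\in T_t\text{ proper}}G(T^+,t)\,e^{cz(B_k)}\prod_{i=1}^k\kappa(B_i)^{-1/2}\le\frac Cm\,\sup_{T'}\sum_{t'=1}^mG(T',t'). \tag{9}$$
Take $G=1$, use $\kappa\le Cn$, and sum over the subsets of $U$. This proves (8).

*Iteration over the order.* Put $w=\ell^{2d}n/m^2$ and $A=\ell^2\max(1,w)$. Suppose that $\kappa_U>A^{2^{|U|}}$ for some $|U|\le q$. Choose a minimal such $U$, and let $k=|U|\ge1$. By minimality, a leaf attaining $\kappa_U$ is proper, and
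$$\prod_{i=1}^{k-1}\kappa(B_i)\le A^{2^k-2}.$$

For $u\ge A^{2^k}$, let $G(T',t')$ indicate that tree $t'$ of $T'$ is counted in Lemma 2. If $\kappa(B_k)>u$, then $G(T^+,t)=1$, because $\rho_{T^+_{-t}}=\rho_{T_{-t}}\ge\rho_T$. Thus (9) and Lemma 2 give
$$\mathbb P[U\text{ is minimal},\ u<\kappa_U\le2u]\le\frac Cm\big(uA^{2^k-2}\big)^{1/2}\,\frac{\ell^{2d}n}{\lambda u}\le\frac{Cw}A\Big(\frac{A^{2^k}}u\Big)^{1/2}.$$
Sum over $u=2^pA^{2^k}$, $p\ge0$, and over $U$. We find that all the $\kappa_U$ are at most $A^{2^q}$, outside an event of $\mathbb P$-measure at most $Cw/A\le C/\ell^2$.

Condition (2) implies $mA^{2^q}\le n/\ell^2$. This follows from its upper bound when $w\le1$ and from its lower bound when $w>1$. Hence (7) holds.

*Conclusion.* Split according to whether $z_U$ exceeds a large multiple of $\ell$. Then (7) and (8) give $\mathbb E[\lambda\kappa_U(1+z_U)]\le Cn/\ell$. The leaves of $T_t$ partition the cube, so for a small tree
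$$\rho_T(1_{O_{U,s}})+\langle r,1_{O_{U,s}}\rangle^2\le C\lambda\kappa_U(1+z_U).$$
The left-hand side does not depend on $t$. On $\mathcal G$, the tree $T_t$ is small with conditional probability at least $1/2$. The result follows. ∎

### 6.4. Proof of Theorem 2

Given $(T,Y)$, we have $|\mu|\ge|\hat\mu|$ with probability at least $1/2$, by symmetry about the mean. Hence $\Pi[\mathcal G^c\mid Y]\le2\Pi[\mathcal S^c\mid Y]$. Lemma 1, Proposition 1 and Markov's inequality now give
$$E_0\Pi[\mathcal R>n/\sqrt\ell\mid Y]\to0.$$
By (1) and the Minkowski and Cauchy–Schwarz inequalities,
$$\rho_T(a)+\langle a,r\rangle^2\le\|a\|_{\mathcal A}^2\,\mathcal R.$$
On $\{\mathcal R\le n/\sqrt\ell\}$, the normal law in (4) is therefore within $o(1)$ of $N(0,v_a)$ in total variation, uniformly in $a$. Integrating over $T$ finishes the proof. ∎

### 6.5. Proofs of Corollaries 1 and 2

*Corollary 1.* The set $\{\|f-f_0\|^2\le Cm,\ |\sigma-\sigma_0|\le1/n\}$ has prior mass at least $e^{-Cm}$. By Jensen's inequality, the integrated likelihood ratio against $(f_0,\sigma_0)$ is at least $e^{-Cm}$ with probability tending to one. As in Lemma 1, it follows that $E_0\Pi[\mathcal S^c\mid Y]\to0$.

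On $\mathcal S$, the function $f$ is a combination of at most $C_0m$ box indicators. Lemma 9 gives, uniformly on $\mathcal S$,
$$\|Y-f\|^2\ge\sigma_0^2(\|\xi\|^2-Cm\ell)=n\sigma_0^2(1+o_P(1)).$$
With $u=\sigma_0^2/\sigma^2$, the log-likelihood ratio is then at most
$$-\tfrac n2\{(1+o_P(1))u-\log u-1+o_P(1)\}.$$
For fixed $\eta>0$ and $|u-1|\ge\eta$, this is at most $-c_\eta n$ with probability tending to one. Since $m=o(n)$, the posterior of $\sigma$ is consistent.

Given $\sigma$, the posterior of $f/\sigma$ is that of Section 6.1, with data $Y/\sigma$ and scale $\tau/\sigma$. Apply Proposition 1 for $\sigma\in[\sigma_0/2,2\sigma_0]$ and conclude as in Section 6.4. ∎

*Corollary 2.* Elements of $\mathcal A_q$ are bounded, so $c\le e\le1-c$. Each arm therefore contains at least $cn$ observations with probability tending to one. The two arms are independent under the posterior, and we consider the treated one. With $g=f^{(1)}-f_0^{(1)}$ and $\zeta_i=1-Z_i/e_i$,
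$$\sum_ig(x_i)=\sum_i\frac{Z_i}{e_i}g(x_i)+\langle\zeta,g\rangle.$$
Conditionally on the $Z_i$, Theorem 2 applies to the first sum on the right, with $a=1/e$. The centring is $\sum_iZ_i\xi_i/e_i$, and the variance is $\sum_iZ_i/e_i^2=\sum_i1/e_i+o_P(n)$. It remains to show that $\langle\zeta,g\rangle=o(\sqrt n)$ under the posterior.

On $\mathcal S$, Lemma 9 bounds the likelihood ratio by $\exp\{-\sum_iZ_ig(x_i)^2/4\}$ whenever that sum exceeds $Cm\ell$. By (5), we may therefore assume that
$$\sum_iZ_ig(x_i)^2\le Cm\ell.$$
On $\mathcal S$ we also have $V(g)\le C\sqrt m$. Let $u_i=(1_D(x_i))_D$ be the vector of indicators of the nonempty dyadic cells. By Lemma 8, $|u_i|^2\le C\ell^d$ and $g(x_i)=b^\top u_i$ for a vector $b$ with $|b|^2\le Cm\ell^{2d}$.

We use the matrix Chernoff bound [17, Theorem 1.1] in the following form. If independent positive semidefinite $p\times p$ matrices have norms at most $\delta$ and expectations summing to $I$, then their sum is $\succeq I/2$ except with probability at most $pe^{-1/(8\delta)}$. Apply it to
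$$\Sigma^{-1/2}\big(Z_iu_iu_i^\top+n^{-1}\ell^{d+2}I\big)\Sigma^{-1/2},\qquad\Sigma=\sum_ie_iu_iu_i^\top+\ell^{d+2}I.$$
Here $\delta\le C/\ell^2$ and $p\le Cn\ell^d$. So, with probability tending to one, simultaneously for all such $g$,
$$c\|g\|^2\le b^\top\Sigma b\le2\sum_iZ_ig(x_i)^2+2\ell^{d+2}|b|^2\le Cm\ell^{3d+2}.$$
Lemma 9, applied to $\zeta$, gives $|\langle\zeta,g\rangle|\le Cm\ell^{(3d+3)/2}$. This is $o(\sqrt n)$ because $\gamma<1/2$. ∎

## 7. Lower bound for the number of trees: proof of Theorem 3

Throughout this section the design is the edge design. For a parameter $\epsilon\in(0,1)$, set
$$h=\frac m{\epsilon n},\qquad\omega(x)=\min\{1,\sqrt{h/x}\},\qquad\tilde\Lambda(T)=\det(I+\epsilon K_T)^{-1/2}.$$

### 7.1. The cost of a tree

A side of a node is *free* if it equals $[0,1]$, and *inner* if it contains neither $0$ nor $1$. The *order* of a node is the number of its non-free sides. A node is *visible* if it has at most one inner side. Invisible nodes contain no point of $\bigcup_k\mathcal E_k$, and ancestors of visible nodes are visible.

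Let $J_j=J_j(T)$ be the set of endpoints in $(0,1)$ of all sides of all visible nodes of order at least $j$ in the forest. If $J_q=\emptyset$, then every visible leaf has a free side among the first $q$ coordinates. By reflection in that coordinate, such a leaf is orthogonal to $a$. Since $a$ vanishes at the centre of the cube,
$$J_q=\emptyset\quad\Longrightarrow\quad\psi_a(f)=0. \tag{10}$$

**Lemma 4.** *Let $B$ be a node whose set of non-free coordinates is $U$. Let $k\in U$, and suppose that no side of $B$ other than the $k$-th is inner. Let $s$ and $s'$ be the endpoints of the $k$-th side, and let $J\supset\{0,1,s'\}$ be finite. Let $W$ be spanned by indicators of nodes, each of which is invisible, or has a free side in $U$, or has both endpoints of its $k$-th side in $J$. Then*
$$1+\frac\epsilon\lambda\operatorname{dist}^2(1_B,W)\ge c\,\omega(\operatorname{dist}(s,J))^{-2}.$$

*Proof.* Let $\delta=\operatorname{dist}(s,J)$, which we may assume positive, and let $p=\lceil(N+1)\delta\rceil-1$. Let $\varphi$ equal $1$ on $p$ grid points of $(s,s+\delta)$, equal $-1$ on $p$ grid points of $(s-\delta,s)$, and vanish elsewhere. Define a vector supported on $\mathcal E_k$ by
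$$u(x)=\varphi(x_k)\prod_{j\in U\setminus\{k\}}(2x_j-1).$$
It is orthogonal to each of the three kinds of node spanning $W$. Moreover, $\|u\|^2=2^dp$ and $|\langle u,1_B\rangle|=2^{d-|U|}p$. Hence $\operatorname{dist}^2(1_B,W)\ge2^{-d}p$. The claim follows because $p+1\ge cn\delta$ and $\epsilon/\lambda\le C$. ∎

Let $T$ be a forest in which $T_t$ is trivial, and let $T[S]$ be the forest with $T_t$ replaced by $S$. Consider the path in $S$ from the root to a visible node of order at least $j$. For $1\le i\le j$, let $B^{(i)}$ be the first node of order $i$ on this path.

We attach an *active cut* to each $B^{(i)}$. If $B^{(i)}$ has an inner side, its active cut is the last cut on the path to $B^{(i)}$ in that coordinate. Otherwise it is the cut that created $B^{(i)}$. Write $s^{(i)}$ for the position of the active cut and $s'^{(i)}$ for the other endpoint of the side it produces, and put
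$$\omega_i=\omega\big(\operatorname{dist}(s^{(i)},J_i(T)\cup\{0,1,s'^{(i)}\})\big).$$

Visibility, orders and the choice of the active cuts depend only on the shape and splitting coordinates of $S$. The active cuts occur in nondecreasing order along the path. So the indices $i$ that share an active cut are consecutive.

We claim that, with $L=L(S)$,
$$\frac{\tilde\Lambda(T[S])}{\tilde\Lambda(T)}\le CL^{(d+1)/2}\,\omega_1\cdots\omega_j. \tag{11}$$
Every node is a union of at most $L$ leaves, so by the Cauchy–Schwarz inequality
$$\sum_{B\in S}1_B1_B^\top\succeq\frac1{(j+1)L}\Big(11^\top+\sum_{i\le j}1_{B^{(i)}}1_{B^{(i)}}^\top\Big).$$
For $\Gamma_0,\Gamma\succeq0$ and $0<b\le1$, one has
$$\det(I+\Gamma_0+b\Gamma)\ge b^{\operatorname{rank}\Gamma}\det(I+\Gamma_0+\Gamma).$$
This removes the scalar factor at the price $CL^{(d+1)/2}$. Now add the $j$ rank-one terms one at a time, using
$$\frac{\det(I+\Gamma_0+\phi\phi^\top)}{\det(I+\Gamma_0)}\ge1+\operatorname{dist}^2(\phi,\operatorname{range}\Gamma_0).$$
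Lemma 4 applies at step $i$. Indeed, a visible leaf of $T$ with no free side in $U$ has order at least $i$, and each of $B^{(1)},\dots,B^{(i-1)}$ has a free side in $U$. This proves (11).

### 7.2. A multiscale estimate

Assume (a), and take $\epsilon=1-\sigma_0^2\ge n^{-\nu}$. Define scales by
$$\delta_0=\frac{n^{-\nu}}m,\qquad\delta_j=\frac{\delta_{j-1}^2}h.$$
Since $\gamma+\nu<\theta_q<1/2$, we have $\delta_0\ge\max(h,1/n)$, so the scales increase. Moreover,
$$\delta_q=\delta_0^{2^q}h^{1-2^q}\ge n^{2^q-1}(mn^\nu)^{-(2^{q+1}-1)}\ge1. \tag{12}$$

**Lemma 5.** *Let $0\le i_0<i_1\le q$. For $i_0<i\le i_1$, suppose that the finite set $F_i$ has at most $N_i\ge1$ points in any closed interval of length $\delta_i$. Then, for every interval $I$,*
$$\int_I\prod_{i_0<i\le i_1}\omega(\operatorname{dist}(s,F_i))\,ds\le C\,\frac{\delta_{i_0}}{\delta_{i_1}}\max(|I|,\delta_{i_1})\prod_{i_0<i\le i_1}N_i.$$

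*Proof.* It suffices to treat $|I|=\delta_{i_1}$. Consider any interval of length $\delta_i$, and cover it by $P\le2\delta_i/\delta_{i-1}$ adjacent intervals $I'$ of length $\delta_{i-1}$. At most $CN_i$ points of $F_i$ lie within distance $\delta_i$ of their union. Hence
$$\sum_{I'}\sup_{s\in I'}\omega(\operatorname{dist}(s,F_i))\le P\omega(\delta_i)+CN_i\Big(1+\sum_{p\le P}\sqrt{\frac h{p\delta_{i-1}}}\Big)\le CN_i,$$
where we used $\sqrt{h\delta_i}=\delta_{i-1}$. Apply this successively for $i=i_1,\dots,i_0+1$. The integral that remains is that of $1$ over an interval of length $\delta_{i_0}$. ∎

Let $M_j(T)$ be the largest number of points of $J_j(T)$ in a closed interval of length $\delta_j$. For $M\ge\ell^2$, set
$$\mathcal H_{j,M}=\{T:\ M_i(T)\le\ell^2\text{ for }1\le i<j,\ M_j(T)\le M\}.$$
This set is stable under replacing any tree by the trivial tree.

**Lemma 6.** *Let $T\in\mathcal H_{j,M}$, and let $I$ be an interval of length $\delta_j$. Fix the shape and splitting coordinates of $S$, and a path with $k$ cuts to a visible node $B$ of order at least $j$. Let $E_j$ be the event that one of these cuts lies in $I$, or that $B$ has a non-free side shorter than $\delta_j$. Then, for every $\eta\in(0,1)$, the prior expectation over the cut positions satisfies*
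$$E[\omega_1\cdots\omega_j1_{E_j}]\le C_\eta^{k+1}n^\eta M\delta_0.$$

*Proof.* We use induction on $j$. For $j=0$, let $E_0$ be only the event that a side is shorter than $\delta_0$. The volume of $B$ is a product of $k$ independent uniform variables. Markov's inequality for its power $\eta-1$ gives
$$P(E_0)\le\eta^{-k}\delta_0^{1-\eta}\le\eta^{-k}n^\eta\delta_0.$$

Now let $j\ge1$. Since $\omega_j\le1$, the induction hypothesis covers the event that $B$ has a non-free side shorter than $\delta_{j-1}$. We work on the complement.

*Fixing the scales.* For the $p$-th cut, fix a dyadic number $r_p\le1$ such that the side it produces has length in $(r_p/2,r_p]$. Then $r_p\ge\delta_{j-1}\ge1/n$, and the $r_p$ are nonincreasing within each coordinate. With $P=\lceil\log_2n\rceil$, the number of possible sequences is at most
$$\binom{k+P}{k}^d\le C_\eta^{k+1}n^{\eta/2}.$$
Here we used $\binom{k+P}k\le x^{-k}(1-x)^{-P}$ with $x$ small.

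*Integrating the cuts.* Let $r_p^-$ be the dyadic number of the previous cut in the same coordinate, or $1$ if there is none. Given the earlier cuts, the $p$-th cut has density at most $2/r_p^-$ and is confined to an interval of length $r_p$. Integrate out the cuts from last to first, applying Lemma 5 at each active cut. The bounds are uniform in the earlier cuts, and the ratios $\delta_{i_0}/\delta_{i_1}$ multiply to $\delta_0/\delta_j$. Also, $r_p\ge\delta_{i_1}$ unless $i_1=j$. With $r_*=\min_pr_p$, the contribution of the sequence is therefore at most
$$C^{k+1}\ell^{2q}M\,\frac{\delta_0}{\delta_j}\,\max\Big(1,\frac{\delta_j}{r_*}\Big)\prod_p\frac{r_p}{r_p^-}. \tag{13}$$
The last product telescopes within each coordinate and is at most $r_*$.

If $r_*\le2\delta_j$, then (13) is at most $C^{k+1}\ell^{2q}M\delta_0$. If $r_*>2\delta_j$, then $E_j$ forces some cut $p$ to lie in $I$. Integrate that cut over $I$ instead. This multiplies (13) by $\delta_j/r_p\le\delta_j/r_*$, and we obtain the same bound. Summing over $p$ and over the dyadic sequences completes the induction. ∎

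### 7.3. Forests under a tilted prior

Let $\tilde\Pi$ be the probability measure on $(T,\mu)$ proportional to $e^{-\epsilon\|f\|^2/2}\,d\Pi$, and write $\tilde E$ for its expectation. Under $\tilde\Pi$, the forest has density proportional to $\tilde\Lambda$.

**Proposition 2.** *Under (a), $\tilde\Pi[J_q=\emptyset,\ M_1\le\ell^2]\to1$.*

*Proof.* Fix $j\le q$, $M\ge\ell^2$ and a closed interval $I$ of length $\delta_j$. Let $X(S)\le L(S)$ be the number of points that the tree $S$ contributes to $J_j\cap I$, and let $\phi(S)=e^{X(S)}-1$.

If $\phi(S)>0$, then the event $E_j$ of Lemma 6 occurs for one of at most $2L(S)$ nodes. Combine (11), Lemma 6 with $\eta=\nu/2$, and Lemma 7. For every $T\in\mathcal H_{j,M}$ with $T_t$ trivial, we get
$$\frac1{1-\alpha}\int\phi(S)\frac{\tilde\Lambda(T[S])}{\tilde\Lambda(T)}\,\pi(dS)\le b:=\frac{Cn^{-\nu/2}M}m.$$

Replace the trees of a set $F\subset\{1,\dots,m\}$ by trivial trees, one at a time. By the stability of $\mathcal H_{j,M}$, the last display gives
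$$\tilde E\Big[1_{\mathcal H_{j,M}}\prod_{t\in F}\phi(T_t)\Big]\le b^{|F|}. \tag{14}$$
Summing over $F$ yields
$$\tilde E\big[1_{\mathcal H_{j,M}}e^{|J_j\cap I|}\big]\le(1+b)^m\le e^{M/8}.$$

Cover $[0,1]$ by at most $n$ adjacent closed intervals of length $\delta_j$. If $M_j>M/2$, one of them contains more than $M/4$ points of $J_j$. Hence
$$\tilde\Pi[\mathcal H_{j,M}\cap\{M_j>M/2\}]\le ne^{-M/8}.$$
Sum over $M=2^p\ell^2$, $p\ge1$, and over $j\le q$. This shows that $\tilde\Pi[\mathcal H_{q,\ell^2}]\to1$.

Finally, by (12) we may take $I\supset[0,1]$ when $j=q$. Then (14) with $|F|=1$ gives
$$\tilde\Pi[\mathcal H_{q,\ell^2}\cap\{J_q\ne\emptyset\}]\le mb=Cn^{-\nu/2}\ell^2\to0.\qquad∎$$

### 7.4. Proof of Theorem 3, part (a)

We draw the truth from $\tilde\Pi$ and use Bayes' rule. This is the planting argument behind the Nishimori identity; see [19].

Let $f^*\sim\tilde\Pi$ and $Y=\sigma_0^2f^*+\sigma_0\xi$. The conditional density of $f^*$ given $Y$, with respect to $\Pi$, is proportional to
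$$\exp\Big\{-\frac\epsilon2\|f\|^2+\langle Y,f\rangle-\frac{\sigma_0^2}2\|f\|^2\Big\}=\exp\Big\{\langle Y,f\rangle-\frac12\|f\|^2\Big\}.$$
So the conditional law of $f^*$ and its forest is exactly $\Pi[\cdot\mid Y]$. Consequently,
$$E\,\Pi[J_q\ne\emptyset\mid Y]=\tilde\Pi[J_q\ne\emptyset]\to0. \tag{15}$$

We next bound the size of $f^*$. On each edge of the cube, all leaf indicators are step functions with jumps in $J_1$. Thus $\operatorname{rank}K_T\le C(1+|J_1|)$. On $\{M_1\le\ell^2\}$ we have $|J_1|\le\ell^2(1+1/\delta_1)$, and so
$$\tilde E[\|f\|^2\mid T]=\operatorname{tr}K_T(I+\epsilon K_T)^{-1}\le\frac{\operatorname{rank}K_T}\epsilon\le C\ell^2n^\nu(1+m^3n^{3\nu-1})=o(m).$$
The last step uses $\nu<\gamma$ and $4\nu<1-2\gamma$.

By (10), (15), Proposition 2 and Markov's inequality, we can select a deterministic value $g'$ of $\sigma_0^2f^*$ such that $\|g'\|^2\le m$, $\psi_a(g')=0$, and
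$$b_n:=E_{g'}\Pi[J_q\ne\emptyset\mid Y]\to0.$$
Set $f_0=g'+t_na/\sqrt n$. Since $\|a\|^2\le n$, the Cauchy–Schwarz inequality for the Gaussian likelihood ratio gives
$$E_0\Pi[J_q\ne\emptyset\mid Y]\le b_n^{1/2}e^{t_n^2/(2\sigma_0^2)}.$$
Let $t_n\to\infty$ slowly enough that this bound and $t_n/\sqrt n$ both tend to zero. Then $f_0\in\mathcal F_n$, because $V(a)\le C$ by (1). Also, $\sqrt n\psi_a(f_0)=t_nv_a\to\infty$. In view of (10), this proves part (a). ∎

### 7.5. Proof of Theorem 3, part (b)

First let $f_0=0$, and take $\epsilon=1/(2\ell)$. Consider a forest with $k$ nontrivial trees, having $L_1,\dots,L_k$ leaves and root cuts $s_1,\dots,s_k$. On the event $\Omega_n$ of Lemma 9,
$$\langle\xi,f\rangle-\tfrac12\|f\|^2\le\Big[(1-2\epsilon)\langle\xi,f\rangle-\tfrac12(1-2\epsilon)^2\|f\|^2\Big]+C\Big(1+\sum_iL_i\Big)-\tfrac\epsilon2\|f\|^2.$$
The exponential of the bracket has expectation one. Integrating $e^{-\epsilon\|f\|^2/2}$ over the leaf values gives $\tilde\Lambda(T)$.

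Apply the determinant inequalities of Section 7.1 and Lemma 4, keeping from each nontrivial tree only its root and one child of the root. This gives
$$\tilde\Lambda(T)\le(1+\epsilon\tau^2n)^{-1/2}\prod_{i\le k}CL_i\,\omega\big(\operatorname{dist}(s_i,\{0,1,s_1,\dots,s_{i-1}\})\big).$$
The root cuts are uniform and independent of the $L_i$. The integral of the $i$-th factor $\omega$ over $s_i$ is at most $C\sqrt{ih}$.

Forests with only trivial trees contribute at least $(1-\alpha)^m(1+\tau^2n)^{-1/2}$ to the denominator of the posterior. Using Lemma 7, we obtain
$$E_0\,1_{\Omega_n}\Pi[\text{some tree is nontrivial}\mid Y]\le C\sqrt\ell\sum_{k\ge1}\frac{(Cm\sqrt h)^k}{\sqrt{k!}}.$$
This tends to zero, since $\ell m^2h=2m^3\ell^2/n\to0$. The last paragraph of Section 7.4, with $g'=0$, completes the proof. ∎

## 8. Supporting lemmas

**Lemma 7.** *For every $C>0$, $\int C^{L(S)}\pi(dS)<\infty$.*

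*Proof.* The expected number of nodes at depth $k$ is $2^kp_0\cdots p_{k-1}\to0$, so the tree is almost surely finite. There are at most $4^k$ binary shapes with $k$ internal nodes. For any $j$, fewer than $2^j$ of these nodes have depth below $j$. Hence $\pi(L=k+1)\le4^kp_j^{\,k-2^j}$. Choose $j$ so that $4Cp_j<1$. ∎

**Lemma 8.** *For any design there is a family of boxes, called dyadic cells, with two properties. Each design point lies in at most $C\ell^d$ cells. On the design, every box is a disjoint union of at most $C\ell^d$ cells.*

*Proof.* In each coordinate, number the distinct design values in increasing order. Take as cells the boxes corresponding to products of dyadic intervals of these numbers. An integer in $\{1,\dots,n\}$ belongs to at most $C\ell$ dyadic intervals, and an interval of such integers is a disjoint union of at most $C\ell$ of them. ∎

**Lemma 9.** *Let $\zeta\in\mathbb R^n$ have independent centred coordinates with bounded sub-Gaussian constants, and let $g_0\in\mathbb R^n$ be fixed. With probability tending to one, for every $k\ge1$ and every $g$ in the span of $g_0$ and $k$ box indicators,*
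$$|\langle\zeta,g\rangle|\le C\sqrt{k\ell}\,\|g\|.$$

*Proof.* Boxes have at most $n^{2d}+1$ distinct traces on the design. The unit sphere of each span has a $1/2$-net with at most $5^{k+1}$ points. For a fixed unit vector $g$, the probability that $|\langle\zeta,g\rangle|$ exceeds $C\sqrt{k\ell}/2$ is at most $2e^{-cC^2k\ell}$. Take $C$ large and apply a union bound over the nets, the spans and $k$. ∎
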